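# Optimal Intervention Design for Learning Causal Graphs with Latents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of learning an entire causal graph on $n$ observed variables: every edge and every latent confounder. For each observable graph $G$, we characterize the intervention sets that identify its latents. The characterization gives cost lower bounds that hold even when the learner sees the exact interventional distributions.

We then give adaptive algorithms that know nothing about $G$ and nearly match these bounds for every $G$. The benchmark is the cost of merely verifying the causal graph, under the worst latents for $G$. One algorithm uses a number of interventions within a **constant factor** of this optimum. The other handles arbitrary linear costs within an $O(\log n)$ factor, plus one intervention on each variable. This answers open questions of Addanki et al. in both cost models.

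The main step is an optimal algorithm for the observable graph. Under arbitrary confounding, $\Theta(d+\log n)$ interventions are necessary and sufficient for in-degree $d$, where the previous bound was $O(d\log^2 n)$. For chromatic number $\chi$, the answer is $\Theta(\chi\log(2n/\chi))$.

## 1 Introduction

Without latent variables, intervention design is well understood. A family of interventions orients a given skeleton exactly when it is a separating set system. This fact gives logarithmic bounds on the number of interventions [Eberhardt et al., 2005; Hauser and Bühlmann, 2014] and approximation algorithms when variables have costs [Kocaoglu et al., 2017a; Lindgren et al., 2018].

With latents, approximation guarantees have been limited to partial goals. Addanki et al. [2020] recover ancestral relations at twice the optimal linear cost. Addanki, McGregor and Musco [2020] orient almost all edges of a given graph within a constant factor of the optimal cost. Neither guarantee covers finding the direct edges or the latents. The first paper asks for the optimal number of interventions for the entire graph, and for a characterization of the optimal intervention sets. The second names the lack of cost lower bounds, and hence of approximation guarantees, as a major open question.

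### 1.1 Our Results

Let $\mathrm{OPT}_\#(G)$ be the number of interventions needed to *verify* a causal graph with observable graph $G$, for the worst choice of latents. Let $\mathrm{OPT}_C(G)$ be the corresponding linear cost. No correct algorithm can beat these quantities, even one designed for $G$. Write $d$ for the maximum in-degree of $G$, $\chi$ for its chromatic number, and $\ell$ for the number of vertices on its longest directed path.

| Goal | Earlier bound | This paper |
|---|---|---|
| Entire graph, number of interventions | $O(d\log^2n+d^2\log n)$ | $O(1)\cdot\mathrm{OPT}_\#(G)$ for every $G$ |
| Entire graph, linear cost | no approximation guarantee | $C(V)+O(\log n)\cdot\mathrm{OPT}_C(G)$ for every $G$ and $C$ |
| Observable graph, by degree | $O(d\log^2 n)$ | $\Theta(d+\log n)$ |
| Observable graph, by depth | $O(\ell+\log n)$ | $\Theta(\chi\log(2\ell/\chi)+\log n)$ |

The earlier bounds are from Kocaoglu et al. [2017b], where $d$ is the maximum total degree.

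The role of separating systems is taken over by *isolating set systems*. In these, each pair of variables is at some point left free while all its other parents are fixed. We prove that this is necessary whatever tests are used, and that $\mathrm{OPT}_\#(G)$ is within a constant factor of $\log n$ plus the size of a smallest isolating system. We then show that discovering $G$ costs little more than isolating its pairs.

Three qualifications apply.

- The benchmark is specific to $G$ but worst-case over the latents.
- The additive term $C(V)$ cannot be removed (Proposition 5.2).
- The $O(d+\log n)$ algorithm runs in polynomial time, but the algorithms for the entire graph solve offline covering problems on graphs already learned. These problems are NP-hard to approximate within $n^{1-\epsilon}$ (Theorem 3.5).

### 1.2 Other Related Work

Kocaoglu et al. [2017b] introduced the plan of learning ancestors, then edges, then latents, along with the tests we use. They find latents with clique covers [Alon, 1986] and induced matchings, which together form an isolating system. The sufficiency of such systems is therefore essentially theirs. Elahi et al. [2024] give a finite-sample version. Addanki et al. [2020] bound the number of interventions using $p$-colliders, and prove an $\Omega(n)$ lower bound for non-adaptive algorithms.

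Xu and Zhang [2025] extend the stagewise plan to cyclic graphs. They prove worst-case lower bounds for directed edges and for latents between non-adjacent variables. Zhou et al. [2025] characterize equivalence under the invariances of the do-calculus. Hou et al. [2026] identify maximal ancestral graphs from single-target interventions.

We take verification as a benchmark from Choo et al. [2022]. They obtain a logarithmic ratio for single-variable interventions without latents.

## 2 Preliminaries

**Causal Graph Model.** The set $V$ consists of $n\ge3$ observed variables with finite domains. The *observable graph* $G$ is a DAG on $V$. The latents are independent roots, each with exactly two children in $V$. Two variables are *confounded* if they share a latent. The *causal graph* is $G$ together with the set of confounded pairs. We write $\mathrm{Pa}(v)$ for the parents of $v$ in $G$, and $V^+$ for the vertices that have a child. Logarithms are base 2.

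**Interventions.** An intervention *fixes* $S\subseteq V$ and leaves $T=V\setminus S$ *free*. Its outcome is the kernel $Q_T(x)=\Pr[x_T\mid \mathrm{do}(x_S)]$, for all values $x_S$. We assume that models are *faithful* in the following sense, as in Kocaoglu et al. [2017b].

- **(F1)** For every $S$, draw the values on $S$ independently and uniformly. Then the conditional independences among observed variables are exactly the d-separations of the graph with all edges into $S$ removed.
- **(F2)** If $a$ and $b$ are confounded, then $Q_{\{a,b\}}\ne Q_{\{a\}}Q_{\{b\}}$.

For an unconfounded pair, equality always holds. When $a\to b$, the comparison in (F2) is the do-see test.

**Cost Models.** A family $\mathcal S$ of interventions has size $|\mathcal S|$. Given costs $C:V\to\mathbb R_{\ge0}$, it has linear cost $C(\mathcal S)=\sum_{S\in\mathcal S}\sum_{v\in S}C(v)$.

We say that $\mathcal S$ *certifies* a faithful model $\mathcal M$ if every faithful model with the same outcomes on $\mathcal S$ has the same causal graph. Define

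$$\mathrm{OPT}_C(G)=\max_{\mathcal M\text{ with observable graph }G}\ \ \min_{\mathcal S\text{ certifies }\mathcal M}C(\mathcal S),$$

and define $\mathrm{OPT}_\#(G)$ in the same way using $|\mathcal S|$.

A *learner* chooses interventions adaptively, possibly at random, and must answer correctly on every faithful model. The interventions of a learner for the causal graph therefore certify the true model.

**Reachability.** For $v\in T$, let $R_T(v)$ be the set of fixed vertices with a directed path to $v$ whose other vertices are all free. By (F1), these are exactly the fixed variables on which $v$ depends marginally, so the learner can compute $R_T(v)$. Call a free vertex *clean* if none of its parents is free. We use two facts throughout.

- **(R1)** Every fixed parent of $v$ lies in $R_T(v)$. If $v$ is clean, then $R_T(v)=\mathrm{Pa}(v)$.
- **(R2)** If $u\to v$ and both are free, then $R_T(u)\subseteq R_T(v)$.

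To *run a coloring* of $X\subseteq V$ is to perform one intervention per color, leaving that color class free and fixing the rest of $V$. This gives a set $R(v)$ for each $v\in X$.

The ancestral relation of $G[X]$ can be learned with $2\lceil\log n\rceil$ interventions [Kocaoglu et al., 2017b]. For each bit position, color $X$ by that bit of the vertex names and run the coloring. Every edge of $G[X]$ is reported, and every reported pair in $X$ is joined by a path in $G[X]$. So it suffices to take the transitive closure. For $X=V$, the $n$ singleton interventions also suffice, at cost $C(V)$.

The *level* of a vertex is the number of vertices on a longest path ending at it. Levels can be computed from the ancestral relation, and they form a proper coloring.

## 3 Isolating Set Systems

**Definition 3.1 (Isolating Set System).** A set $S$ *isolates* the pair $\{a,b\}$ if $a,b\notin S$ and $(\mathrm{Pa}(a)\cup \mathrm{Pa}(b))\setminus\{a,b\}\subseteq S$. A family is *isolating* for $G$ if every pair is isolated by one of its sets. The minimum size and minimum cost of such a family are $\iota_\#(G)$ and $\iota_C(G)$.

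To prove necessity against arbitrary tests, we need models whose distributions are identical. Agreement on conditional independences would not be enough. The following models are built in Appendix A.

**Lemma 3.2.** For every DAG $G$ on $V$ and every pair $\{a,b\}$, there are faithful binary models $\mathcal M_G$ and $\mathcal M_G^{ab}$ with observable graph $G$ and the following properties.

1. In $\mathcal M_G$ all pairs are confounded. In $\mathcal M_G^{ab}$ all pairs except $\{a,b\}$ are confounded.
2. The two models give the same outcome on every $S$ that does not isolate $\{a,b\}$.
3. If $G$ and $G'$ have the same sets $R_T(v)$ for all $v\in T$, then $\mathcal M_G$ and $\mathcal M_{G'}$ have the same kernel $Q_T$.

**Theorem 3.3.** Suppose $G$ is known. A family that determines the confounded pairs of every faithful model with observable graph $G$ must be isolating. Conversely, every isolating family determines them when $d<n-1$. When $d=n-1$, it does so after adding one subset of $V^+$.

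*Proof.* Necessity follows from Lemma 3.2(2).

If $S$ isolates $\{a,b\}$, the marginal of its outcome on $a,b$ is $Q_{\{a,b\}}$. If $v$ is clean, its marginal is $Q_{\{v\}}$. A vertex $v$ is clean in any set that isolates $\{v,z\}$ for a non-parent $z\neq v$. At most one vertex has no such $z$, and for that vertex we add the set $\mathrm{Pa}(v)$. Now (F2) decides every pair. ∎

For example, in a complete DAG an intervention isolates only the first two free vertices, so $\iota_\#=\binom n2$. The next lemma gives the lower bounds against which we charge the cost of learning $G$.

**Lemma 3.4.** Let $\mathcal S$ be isolating for $G$.

1. $|\mathcal S|\ge d$.
2. Every $u\in V^+$ lies in at least $\chi/3$ sets of $\mathcal S$. Hence $C(\mathcal S)\ge\frac{\chi}{3}C(V^+)$.
3. If $\mathcal S$ certifies $\mathcal M_G$, then $|\mathcal S|\ge\log_3n$.

*Proof.* (1) A single set isolates $\{p,v\}$ for at most one parent $p$ of $v$.

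(2) Let $w$ be a child of $u$. Assign to each $v\notin\{u,w\}$ a set isolating $\{v,w\}$. Each such set contains $u$. Two vertices assigned the same set are non-adjacent, because both are free and neither has a free parent other than $w$. The assignment is thus a proper coloring of $G-u-w$. It uses at least $\max(1,\chi-2)\ge\chi/3$ sets.

(3) In each intervention, a vertex is fixed, clean, or neither. If $n>3^{|\mathcal S|}$, two vertices $u,v$ have the same status in every intervention.

First, $u$ has no child. If it had a child $w\neq v$, a set isolating $\{v,w\}$ would fix $u$ and leave $v$ free. If $v$ were its child, a set isolating $\{v,z\}$ for any third vertex $z$ would do the same. By symmetry, $v$ has no child.

Second, $\mathrm{Pa}(u)\subseteq\mathrm{Pa}(v)$. Otherwise take $p\in\mathrm{Pa}(u)\setminus\mathrm{Pa}(v)$. In a set isolating $\{p,v\}$, the vertex $v$ is clean and $u$ is not.

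Now add the edge $u\to v$, which keeps the graph acyclic. It is irrelevant when $u,v$ are both fixed. When both are free, a path from a fixed vertex through $u\to v$ can be shortcut at a parent of $u$. So no reachability set changes on $\mathcal S$, and Lemma 3.2(3) shows that $\mathcal S$ does not certify $\mathcal M_G$. ∎

By Lemma 3.2(2), a family that certifies $\mathcal M_G$ is isolating. Therefore

$$\mathrm{OPT}_\#(G)\ge\max\{\iota_\#(G),\,d,\,\log_3n\},\qquad \mathrm{OPT}_C(G)\ge\iota_C(G)\ge\tfrac{\chi}{3}\,C(V^+).\tag{1}$$

Like separating systems, isolating systems are hard to optimize. The proof is in Appendix A.

**Theorem 3.5.** For every $\epsilon>0$, it is NP-hard to approximate $\iota_\#(G)$ or $\iota_C(G)$ within a factor $n^{1-\epsilon}$.

## 4 Observable Graph Recovery

In view of (1), we want to learn $G$ at a cost close to $\chi\, C(V^+)$, or with close to $d+\log n$ interventions. The algorithms in this section use only the sets $R_T(v)$.

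### 4.1 Divide and Conquer

Running a proper coloring reveals $G$, by (R1), but we do not know a proper coloring. We build colorings and edges together, on longer and longer intervals of levels.

**Algorithm 1.** The input is the ancestral relation of $G$.

1. Make each level a block.
2. While more than one block remains:
   - Pair consecutive blocks as $(A,B)$, with $A$ earlier. At most one block is left unpaired.
   - Color each known graph $G[B]$ optimally. Let $T_i$ be the union of color class $i$ over all these blocks $B$.
   - For each $i$, fix $V^+\setminus T_i$. For each pair $(A,B)$ and each $v\in B\cap T_i$, record the edges $u\to v$ with $u\in A\cap R(v)$.
   - Merge each pair into one block.

**Lemma 4.1.** Algorithm 1 recovers $G$ using $O(\chi\log(2\ell/\chi))$ interventions, each contained in $V^+$.

*Proof.* Initially no block contains an edge. Suppose the graph inside each block is known. Take $u\in A\cap V^+$ and $v\in B\cap T_i$, and consider a path from $u$ to $v$ whose interior is free.

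Each interior vertex has a child, so it lies in $T_i$. Its level is between those of $u$ and $v$, so it lies in $B\cap T_i$. That set is independent and contains $v$, so the interior is empty. Hence $u\in R(v)$ exactly when $u\to v$, and the graph inside $A\cup B$ is now known.

In round $j=0,1,\ldots$, each block has at most $2^j$ levels. The round therefore uses at most $\min(2^j,\chi)$ interventions. Summing over $j<\lceil\log\ell\rceil$ and using $\chi\le\ell$ gives the bound. ∎

### 4.2 Graphs of Small In-Degree

Greedy coloring turns Algorithm 1 into a polynomial-time algorithm with $O(d\log n)$ interventions. To replace the product by a sum, we must avoid paying $\log n$ each time we check that a vertex is clean. The next lemma makes that check cheap. We say that a procedure *resolves* $v$ if it outputs $\mathrm{Pa}(v)$.

**Lemma 4.2 (List Test).** Suppose the ancestral relation is known. We are given $X\subseteq V$, integers $q,D\ge1$, and for each $v\in X$ a list $L(v)\subseteq X$ of at most $q$ proper ancestors of $v$. With $O(q+\sqrt D)$ interventions we can resolve a subset of $X$, without any errors. This subset includes every $v$ with $|\mathrm{Pa}(v)|\le D$ and $\mathrm{Pa}(v)\cap X\subseteq L(v)$.

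*Proof.* Greedily color $X$ with $q+1$ colors, in topological order, so that each $v$ avoids the colors of $L(v)$. Run the coloring and call the result $P(v)$. Discard $v$ if $|P(v)|>D$. Discarded vertices stay fixed from then on.

Let $h=\max(3q+1,\lfloor\sqrt D\rfloor+1)$, and write $|P(v)|=r_1(v)+h\,r_2(v)$ in base $h$. Greedily choose $c(v)\in\mathbb Z_h$ so that each of the three colorings $c$, $c+r_1$ and $c+r_2$ separates $v$ from the undiscarded members of $L(v)$. At most $3q$ values are forbidden.

Run $c$, and discard every $v$ whose result differs from $P(v)$. Let $Y$ be the remaining set. Run $c+r_1$ and $c+r_2$ on $Y$. Output $P(v)$ for $v\in Y$ if both conditions hold:

- Both of these runs return $P(v)$.
- No proper ancestor $u\in Y$ of $v$ has $P(u)=P(v)$.

*No errors.* Suppose we output $P(v)$, but some parent $u$ was free together with $v$ in the run of $c$. Then $u\notin P(v)$. By (R1), $u$ was also free together with $v$ in the last two runs. Hence $u\in Y$, and $r_1$ and $r_2$ agree on $u$ and $v$. So $|P(u)|=|P(v)|$. Applying (R2) to the run of $c$ gives $P(u)\subseteq P(v)$. Thus $P(u)=P(v)$, contrary to the second condition. So $v$ was clean and $P(v)=\mathrm{Pa}(v)$.

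*Coverage.* A vertex $v$ as in the statement is clean in all four runs. Suppose a proper ancestor $u$ has $P(u)=\mathrm{Pa}(v)$. A path from $u$ to $v$ ends with an edge $p\to v$, where possibly $p=u$. But $p\in P(u)$ is a proper ancestor of $u$, which gives a cycle. So $v$ is resolved. ∎

We obtain the lists from random colorings. Each stage makes long lists that are almost always correct. It then resolves enough vertices for the long lists to become short.

**Algorithm 2: Stage$(X,D,t)$.** Put $\Delta=D/t^2$. A *random coloring* gives each vertex of $X$ one of $16\Delta$ colors, independently and uniformly.

1. Run $t$ random colorings. Let $L(v)$ be the union of those sets $R(v)\cap X$ that have size at most $2^tD$.
2. Run $t$ fresh random colorings. Let $L'(v)$ be the union of those sets $R(v)\cap X$ that have size at most $\Delta$.
3. Apply the List Test to $X$ with lists $L'$ and $q=D/t$. Let $X'$ be the unresolved vertices.
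4. Apply the List Test to $X'$ with lists $L(v)\cap X'$ and $q=D/t$, first emptying any list longer than $q$. Return the unresolved vertices $X''$.

**Lemma 4.3.** Let $D$ and $t$ be powers of two with $8\le t\le\frac12\log D$. A stage uses $O(D/t)$ interventions. If $d\le D$ and $G[X]$ has in-degree at most $\Delta$, then:

1. With probability at least $1-2n2^{-D/10}$, the graph $G[X'']$ has in-degree at most $\Delta/4$.
2. If also $t>\frac14\log D$, then with probability at least $1-n^{-5}$ the graph $G[X'']$ has no path on $\lceil\log n\rceil$ vertices.

The proof is in Appendix B. Finishing by brute force on a remainder with only small pieces is in the spirit of Beck [1991].

**Algorithm 3.** Learn the ancestral relation. Start with the least power of two $D\ge\max(2^{16},40\log n)$, and repeat the following attempt.

1. Set $X=V$. For $t=8,16,32,\ldots$ up to $\frac12\log D$, replace $X$ by Stage$(X,D,t)$.
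2. Learn the ancestral relation of $G[X]$. If $G[X]$ has fewer than $\lceil\log n\rceil$ levels, run the coloring by levels and stop. Otherwise double $D$.

**Lemma 4.4.** Algorithm 3 always outputs $G$. In expectation, it uses $O(d+\log n)$ interventions and polynomial time.

*Proof.* The List Test makes no errors, and the final coloring is proper on $G[X]$. So the output is correct. An attempt uses $\sum_tO(D/t)+O(\log n)=O(D)$ interventions.

Suppose $D\ge64d$. Then the degree hypothesis of Lemma 4.3 holds at $t=8$, and part (1) carries it from $t$ to $2t$. The last stage has $t>\frac14\log D$, so part (2) applies to it. The attempt fails with probability at most $2n2^{-D/10}\log D+n^{-5}\le1/4$. Since $D$ only doubles after a failure, the expected total is $O(d+\log n)$. ∎

### 4.3 Optimality Guarantee

**Theorem 4.5.** Consider learning the observable graph in the presence of arbitrary latents. Let $1\le d<n$ and $2\le k\le\lambda\le n$.

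1. Over graphs of in-degree at most $d$, the optimal worst-case expected number of interventions is $\Theta(d+\log n)$.
2. Over graphs with $\chi\le k$ and $\ell\le\lambda$, it is $\Theta(k\log(2\lambda/k)+\log n)$.
3. Over graphs with $\chi\le k$, and for any costs, the optimal worst-case linear cost lies between $(k-1)C(V)/4$ and $O(k\log(2n/k))\,C(V)$. For unit costs it is $\Theta(nk\log(2n/k))$.

The algorithms are not given $d$, $k$ or $\lambda$.

The upper bounds follow from Lemmas 4.1 and 4.4. The lower bounds are proved in Appendix B.

## 5 Causal Graph Recovery

We now combine the two preceding sections. The learner first recovers $G$. It then computes an optimal isolating system for $G$ and performs it, together with the extra set of Theorem 3.3 if needed.

**Theorem 5.1.** The entire causal graph can be learned, with no prior knowledge of it, under either of the following guarantees.

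1. The expected number of interventions is $\iota_\#(G)+O(d+\log n)=O(\mathrm{OPT}_\#(G))$. Moreover, $\mathrm{OPT}_\#(G)=\Theta(\iota_\#(G)+\log n)$ for every $G$.
2. For any costs $C$, a deterministic learner pays at most
$$C(V)+O\big(\log(2\ell/\chi)\big)\cdot\iota_C(G)\ \le\ C(V)+O(\log n)\cdot\mathrm{OPT}_C(G).$$

*Proof.* (1) Recover $G$ with Algorithm 3. Lemma 4.4 and Theorem 3.3 give the count, and inequality (1) bounds each of its terms by $O(\mathrm{OPT}_\#(G))$. The learner's interventions certify the model, so the same count is an upper bound on $\mathrm{OPT}_\#(G)$. Finally, $d\le\iota_\#(G)$ by Lemma 3.4.

(2) Learn the ancestral relation from singletons, at cost $C(V)$, and run Algorithm 1. By Lemma 4.1 and inequality (1), Algorithm 1 costs
$$O(\chi\log(2\ell/\chi))\,C(V^+)=O(\log(2\ell/\chi))\,\iota_C(G).$$
The isolating system costs $\iota_C(G)$. The extra set costs at most $C(V^+)\le3\iota_C(G)$. ∎

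**Remark (Budgets).** The singletons may be replaced by any strongly separating system $\mathcal S_0$, such as the low-cost one of Addanki et al. [2020]. Let $\mathcal S^*$ be the cheapest isolating system with at most $m$ sets. Lemma 3.4(2) gives $\chi\le3m$. Using $\mathcal S^*$ in the last step, the learner pays $C(\mathcal S_0)+O(\log n)\,C(\mathcal S^*)$ and performs $|\mathcal S_0|+O(m\log n)$ interventions.

The additive term in Theorem 5.1(2) is absorbed whenever $C(V^+)=\Omega(C(V))$. In general it is needed, as we show in Appendix C.

**Proposition 5.2.** With unit costs, there is a class of graphs with $\mathrm{OPT}_C(G)=O(\log^2n)$ on which every learner has worst-case expected cost $\Omega(n/\log n)$.

## 6 Open Questions

We do not know whether the factor $O(\log n)$ in Theorem 5.1(2) can be made constant. For the observable graph alone, our guarantees are for classes of graphs, and the best ratio for individual graphs remains open. It would also be interesting to compete with a verifier that knows the true latents, since that benchmark can be smaller than ours when latents are few. Finally, we have assumed exact tests, and finite-sample versions remain to be worked out.

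## A Missing Details From Section 3

### A.1 Proof of Lemma 3.2

We perturb the uniform distribution by parity functions, an idea used by Evans [2018]. Faithfulness then follows from a genericity argument in the style of Meek [1995].

Variables take values in $\{\pm1\}$. Write $x^J=\prod_{v\in J}x_v$ and $\mathrm{Pa}(A)=\bigcup_{v\in A}\mathrm{Pa}(v)$. We need three definitions.

- A pair $(A,J)$ of subsets of $V$ is *admissible* if $A\neq\emptyset$ and $A\triangle J\subseteq\mathrm{Pa}(A)$.
- $J$ is *active* for $T$ if $J\cap T\ne\emptyset$ and $J\setminus T\subseteq\bigcup_{v\in J\cap T}R_T(v)$.
- $A_T(J)$ is the set of vertices with a directed path inside $T$, possibly of length zero, to $J\cap T$.

**Claim A.1.** Some $A\subseteq T$ is admissible with $J$ if and only if $J$ is active for $T$. In that case $A_T(J)$ is admissible and contains every such $A$.

*Proof.* Let $A\subseteq T$ be admissible. Every vertex of $A\setminus J$ has a child in $A$, so following children leads to $A\cap J$. Hence $J\cap T\neq\emptyset$ and $A\subseteq A_T(J)$. Also $J\setminus T\subseteq\mathrm{Pa}(A_T(J))$, so $J$ is active.

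Conversely, if $J$ is active, then $A_T(J)\triangle J=(A_T(J)\setminus J)\cup(J\setminus T)$. Every vertex of this set has a child in $A_T(J)$. ∎

**Step 1: a family of models.** We show that for all sufficiently small reals $\theta(A,J)$, there is a model with all pairs confounded such that, for every $T$,

$$Q_T(x)=2^{-|T|}\Big(1+\sum_{(A,J)\text{ admissible},\ A\subseteq T}\theta(A,J)\,x^J\Big).\tag{2}$$

We also show that (2) is achievable without the latent of $\{a,b\}$. In that case the coefficients for $A=\{a,b\}$ are no longer free, and are given by

$$\sum_J\theta(\{a,b\},J)x^J=\Big(\sum_J\theta(\{a\},J)x^J\Big)\Big(\sum_J\theta(\{b\},J)x^J\Big).\tag{3}$$

Every monomial on the right is admissible with $\{a,b\}$, because $\{a,b\}\triangle J\triangle J'=(\{a\}\triangle J)\triangle(\{b\}\triangle J')$.

Use the admissible pairs as *labels*, omitting those with $A=\{a,b\}$ in the second model. Each latent consists of a uniform label and an independent fair sign. A vertex $v$ *follows* the label $g=(A,J)$ if $v\in A$ and all latents at $v$ carry $g$. Call $g$ *complete* if all of $A$ follows it, and let $\pi_g>0$ be the probability of this event.

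For each label $g=(A,J)$, fix a rooted spanning tree on $A$ whose edges are confounded pairs. Also assign each $p\in A\triangle J$ to one of its children in $A$.

A vertex $v$ following $g$ outputs $\xi_v$ times the product of the values $x_p$ assigned to it. Here $\xi_v$ is the product of the signs on the tree edges at $v$. At the root, $\xi_v$ has an extra private sign of mean $\mu_g=\theta(A,J)/\pi_g$. A vertex following no label outputs a private fair sign $\xi_v$.

Condition on the labels. For a complete $g$, the vector $(\xi_v)_{v\in A}$ has law $2^{-|A|}(1+\mu_g\prod_{v\in A}\xi_v)$, and each of its proper subvectors is uniform. Different labels use disjoint signs. By acyclicity, $\xi_T\mapsto x_T$ is a bijection for each $x_S$. For a complete $g$ with $A\subseteq T$, we have $\prod_{v\in A}\xi_v=x^Ax^{A\triangle J}=x^J$. So the conditional law of $x_T$ is

$$2^{-|T|}\prod_{g=(A,J)\text{ complete},\ A\subseteq T}(1+\mu_gx^J).$$

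In the first model, any two vertices share a latent. So at most one label is complete, and averaging over labels gives (2).

In the second model, only $a$ and $b$ can follow different labels, and then no third vertex follows any label. So two labels can both be complete only if they have the forms $(\{a\},J)$ and $(\{b\},J')$. These two events involve disjoint latents and are independent. Averaging gives (2) with (3).

**Step 2: choosing the coefficients.** Fix small numbers $\varphi(J)$ for $\emptyset\neq J\subseteq V$, the same for all graphs. Define $\theta(A,J)$ by increasing $|A|$ so that, for every admissible $(A,J)$,

$$\sum_{A'\subseteq A,\ (A',J)\text{ admissible}}\theta(A',J)=\varphi(J).$$

In the second model, use (3) in place of this equation when $A=\{a,b\}$. Each $\theta$ is a polynomial in $\varphi$ with no constant term, so it is small when $\varphi$ is small. This defines $\mathcal M_G$ and $\mathcal M_G^{ab}$.

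Let $F_T(J)$ be the coefficient of $x^J$ in $2^{|T|}Q_T$. By Claim A.1, $F_T(J)=\varphi(J)$ if $J$ is active for $T$, and $F_T(J)=0$ otherwise. The one *exception* occurs in $\mathcal M_G^{ab}$, when $J$ is active and $A_T(J)=\{a,b\}$. In that case $S$ isolates $\{a,b\}$. This proves part 2. Activity depends only on the sets $R_T(v)$, which proves part 3.

Even in the exceptional case, the part of $F_T(J)$ that is linear in $\varphi$ is a multiple of $\varphi(J)$.

**Step 3: faithfulness.** In any model, d-separation implies independence. There are finitely many remaining requirements, over all graphs and pairs. We show that each one can fail only on the zero set of a nonzero polynomial in $\varphi$. A small $\varphi$ outside all these zero sets then completes the proof.

For (F2), let $\{y,z\}$ be confounded. No exception arises when $T\subseteq\{y,z\}$. So $Q_{\{y,z\}}$ is affine in $\varphi$, whereas $Q_{\{y\}}Q_{\{z\}}$ contains the monomial $\varphi(\{y\})\varphi(\{z\})$.

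For (F1), let $y,z$ be d-connected given $Z$, and put $Y=\{y,z\}\cup Z$. With uniform values on $S$, the law of $x_Y$ is $2^{-|Y|}(1+\sum_{\emptyset\ne J\subseteq Y}F_T(J)x^J)$. Setting $x_Z$ to all ones, the bracket becomes
$$\alpha+\beta x_y+\gamma x_z+\delta x_yx_z.$$
Independence would force $\alpha\delta-\beta\gamma=0$. The linear part of this polynomial in $\varphi$ equals the linear part of $\delta=\sum_{\{y,z\}\subseteq J\subseteq Y}F_T(J)$.

Let $J_0=\{y,z\}\cup(Z\cap T)$. If $y$ is fixed, a connecting path leaves $y$ along directed edges until it meets $z$ or a collider. Hence $y\in R_T(v)$ for some free $v\in\{z\}\cup Z$. The same holds with $y$ and $z$ exchanged, so $J_0$ is active. Unless $J_0$ is exceptional, $\varphi(J_0)$ has coefficient one in the linear part, and we are done.

If $J_0$ is exceptional, then $Y\subseteq S\cup\{a,b\}$ and $S$ isolates the unconfounded pair $\{a,b\}$. The variables $S\cup\{a,b\}$ form a Bayesian network with uniform roots $S$ and kernels $Q_{\{a\}},Q_{\{b\}}$. This network contains the connecting path. The two kernels involve disjoint coordinates of $\varphi$, and they take all possible values as $\varphi$ ranges over the reals.

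We now apply the standard construction of Geiger and Pearl [1988]. Take a connecting path with fewest colliders, and join each collider to $Z$ by a shortest directed path. Let each non-root of this subgraph be the product of its parents in the subgraph, and let all other variables be fair signs. Given that $x_Z$ is all ones, $x_y$ and $x_z$ are equal and uniformly distributed. So $\alpha\delta-\beta\gamma$ is not the zero polynomial. ∎

### A.2 Proof of Theorem 3.5

Zuckerman [2007] proved that, for every $\epsilon>0$, approximating the chromatic number within $n^{1-\epsilon}$ is NP-hard. Let $H$ be a graph, oriented acyclically.

For linear costs, add a disjoint edge $u\to w$. Give $u$ cost one and every other vertex cost zero. The proof of Lemma 3.4(2) gives $\iota_C\ge\chi(H)$. For the reverse inequality, leave free one color class of $H$ together with $w$, for each class in turn. Every remaining pair can be isolated with $u$ free, at no cost. Thus $\iota_C=\chi(H)$.

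For the number of interventions, take $G=H$. We claim that
$$\frac{\chi(\chi-1)}{2(1+\ln n)}\le\iota_\#(H)\le n\chi.$$

For the upper bound, take each vertex $w$ and each color class. Leave free $w$ and the members of the class that come after $w$ in a topological order.

For the lower bound, the argument of Lemma 3.4(2) shows that each vertex belongs to an isolated pair in at least $\chi-1$ interventions. In one intervention, the members of isolated pairs form two independent sets: those that are clean, and those whose only free parent is clean. So the fractional chromatic number satisfies $\chi_f\le2\iota_\#/(\chi-1)$. The claim follows from $\chi\le(1+\ln n)\chi_f$ [Lovász, 1975].

If $\iota_\#\le N\le n^{1-\epsilon}\iota_\#$, then $1+\sqrt{2N(1+\ln n)}$ lies between $\chi$ and $n^{1-\epsilon/3}\chi$ for large $n$. So an approximation of $\iota_\#$ would give one of $\chi$. ∎

## B Missing Details From Section 4

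### B.1 Proof of Lemma 4.3

The random colorings use $2t\cdot16\Delta=32D/t$ interventions. The two List Tests use $O(D/t+\sqrt D)=O(D/t)$. The range of $t$ gives $16\Delta\ge2^t$. Below, parents and paths are taken in $G[X]$.

**Monochromatic ancestors are few.** For one random coloring, let $U(v)$ be the set of vertices with a monochromatic path, possibly of length zero, to a parent of $v$.

Suppose $|U(v)|>2D$. A breadth-first search from the at most $\Delta$ parents of $v$ then finds $D$ further vertices. Each is a parent of an earlier vertex in the search and has the same color as that vertex. The search forest is specified by which $D$ of the at most $\Delta(\Delta+D)\le2\Delta D$ examined edges find new vertices. Each forest has the required colors with probability $(16\Delta)^{-D}$. Hence

$$\Pr[|U(v)|>2D]\le\binom{2\Delta D}{D}(16\Delta)^{-D}\le(2e/16)^D\le2^{-D}.$$

Call $v$ *typical* if $|U(v)|\le2D$ in all $t$ colorings of step 1.

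**The long lists are almost always correct.** Call $v$ *missed* if one of its parents is absent from $L(v)$. Reveal the colors of step 1 vertex by vertex, in topological order. Whether $v$ is typical is known before its own colors are revealed. Suppose it is.

In one coloring, $|R(v)\cap X|$ is at most $\Delta(1+N)$, where $N$ counts the vertices of $U(v)$ that have the color of $v$. So its conditional mean is at most $\Delta+D/8\le D$. By Markov's inequality, it exceeds $2^tD$ with probability at most $2^{-t}$. Call the coloring *large* for $v$ in that case.

If a parent $u$ is absent from $L(v)$, then every coloring is large or gives $u$ and $v$ the same color. So either all $t$ colorings are large, or some parent matches $v$ in one coloring and each other coloring is large or matches the same parent. The conditional probability that $v$ is missed is therefore at most

$$2^{-t^2}+\Delta\cdot t\cdot\frac1{16\Delta}\Big(2^{-t}+\frac1{16\Delta}\Big)^{t-1}\le2^{-t^2}+\frac t{16}2^{-(t-1)^2}\le2^{-t^2/2}.$$

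These conditional bounds multiply along the topological order. So the probability that a given vertex has at least $\Delta/4$ parents that are both typical and missed is at most

$$2^\Delta\big(2^{-t^2/2}\big)^{\Delta/4}=2^{D/t^2-D/8}\le2^{-D/10}.$$

**The long lists become short.** If $v$ is clean in some coloring of step 2, then $L'(v)$ contains all its parents in $X$, and step 3 resolves it. Given the colors of earlier vertices, $v$ is never clean with probability at most $16^{-t}$. So for every set $W$ chosen before step 2,

$$\Pr[W\subseteq X']\le16^{-t|W|}.\tag{4}$$

Put $s=D/t$. Since $|L(v)|\le t2^tD$,

$$\Pr[|L(v)\cap X'|\ge s]\le\binom{t2^tD}{s}16^{-ts}\le(et^28^{-t})^s\le2^{-D}.$$

**Conclusion.** The three bad events above have total probability at most $n\big((t+1)2^{-D}+2^{-D/10}\big)\le2n2^{-D/10}$. Outside them, every vertex is typical and no list is emptied in step 4. So step 4 resolves every vertex of $X'$ that is not missed. Each vertex has fewer than $\Delta/4$ missed parents, which proves part 1.

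For part 2, we have $16^{-t}<1/D$. Put $j=\lceil\log n\rceil$. The graph $G[X]$ has at most $n\Delta^{j-1}$ paths on $j$ vertices. By (4), the probability that any of them lies in $X'\supseteq X''$ is at most $n(\Delta/D)^j\le n64^{-j}\le n^{-5}$. ∎

### B.2 Lower Bounds in Theorem 4.5

Run a learner on $\mathcal M_G$. By Lemma 3.2(3), every change of one edge that keeps the graph acyclic must be *visible*: it must alter some set $R_T(v)$ in an intervention that the learner performs. We apply this to three graphs.

**No edges.** Adding $u\to v$ is visible only if $u$ is fixed and $v$ is free. So distinct vertices lie in distinct subfamilies of $\mathcal S$, and $|\mathcal S|\ge\log n$.

**Complete DAGs.** Let one component of $G$ be the complete DAG on $1<\dots<k$. Deleting $1\to j$ is visible only if $j$ is free and $1,\ldots,j-1$ are all fixed. So at least $k-1$ interventions are needed, and vertex $i$ is fixed at least $k-i$ times. Taking $k=d+1$ completes part 1.

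For linear costs, split the $k\lfloor n/k\rfloor\ge n/2$ most expensive vertices into such components, each ordered by decreasing cost. A component $K$ forces cost at least $\frac{k-1}2C(K)$. The total is at least $(k-1)C(V)/4$.

**A periodic graph.** Give each $i\in\{1,\dots,\lambda\}$ the color $i\bmod k$. Include the edge $i\to j$ whenever $i<j$ and their colors differ. The other vertices are isolated, and we ignore them. This graph has $\chi\le k$ and $\ell=\lambda$.

Let $u<v$ have the same color, so that $\mathrm{Pa}(u)\subseteq\mathrm{Pa}(v)$. Adding $u\to v$ is visible only if $v$ is free and $u$ is fixed. Moreover, no free vertex $w$ of another color can lie between them, since then $u\to w\to v$ is already a path.

Fix an intervention $S$. Split its free vertices, in order, into maximal runs of one color. To each run attach the interval that starts just after the previous run (or at 1) and ends at the last vertex of the run. These intervals are disjoint.

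For each interval, form the complete bipartite graph between the fixed and the free vertices that have the run's color. Keep it if both sides are nonempty. These bipartite graphs cover all the pairs visible in $S$.

If one of them has $s\ge2$ vertices, its interval contains at least $(s-1)(k-1)\ge s(k-1)/2$ vertices of other colors, all of them fixed. So their total number of vertices is at most $2|S|/(k-1)$.

Hansel's lemma [1964] states that complete bipartite graphs covering all edges of $K_N$ have at least $N\log N$ vertices in total. Applying it to each color class gives

$$\sum_{S\in\mathcal S}|S\cap\{1,\dots,\lambda\}|\ \ge\ \frac{k-1}{2}\,\lambda\log\lfloor\lambda/k\rfloor .$$

Dividing by $\lambda$ gives $|\mathcal S|\ge\frac{k-1}2\log\lfloor\lambda/k\rfloor$. Together with the two earlier bounds, this proves part 2. Taking $\lambda=n$ completes part 3. ∎

## C Missing Details From Section 5

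**Proof of Proposition 5.2.** Let $K$ be a set of $k=2\lceil\log n\rceil$ source vertices. Give the other vertices distinct parent sets $P_v\subseteq K$ of size $k/2$. This is possible because $\binom{k}{k/2}\ge n$. The class consists of all relabelings of this graph.

Intervene on $\emptyset$, on $K$, and on $K\setminus\{x\}$ for each $x\in K$. This family costs $O(k^2)$ and is isolating. We check that it also determines $G$.

Fixing $K$ returns the pairwise incomparable sets $P_v$. By (R2) there are no edges outside $K$, so $\mathrm{Pa}(v)=P_v$. Fixing $K\setminus\{x\}$ returns $R(x)=\emptyset$, so $x$ has no parent in $K$. It has no parent $v\notin K$ either, since that would put the nonempty set $P_v\setminus\{x\}$ in $R(x)$. By Theorem 3.3, $\mathrm{OPT}_C(G)=O(\log^2n)$.

Now run a learner on $\mathcal M_G$ for a uniformly random relabeling. Until it fixes a vertex of $K$, Lemma 3.2(3) shows that it sees the same outcomes as on the graph with no edges. On that graph it must eventually fix every vertex. With probability at least $1/2$, the first $\lfloor n/(2k)\rfloor$ vertices that it fixes there all avoid $K$. In that case it fixes them on $\mathcal M_G$ as well. Its expected cost is therefore $\Omega(n/\log n)$. ∎
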